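\documentclass[10pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\title[Generic spectral simplicity of polygons: a short proof]
{A short proof of the generic spectral simplicity of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hillairet and Judge showed that, for $n\geq 4$, the Dirichlet and Neumann
spectra of almost every simply connected $n$-gon are simple. We give a short
proof that uses neither analytic eigenvalue branches nor the connectedness of
the space of polygons. The same method applies in constant curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\mathcal P}_n\subset\R^{2n}$ be the open set of $n$-tuples of points
that are the successive vertices of a simple closed polygonal curve, equipped
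with Lebesgue measure. We identify such an $n$-tuple with the region that the
curve encloses. A spectrum is \emph{simple} if every eigenvalue has
multiplicity one. The purpose of this note is to simplify the proof of the
following theorem of L.~Hillairet and C.~Judge \cite{HJ}.

\begin{thm}\label{Main}
Let $n\geq 4$. The Dirichlet spectrum and the Neumann spectrum of almost every
$P\in{\mathcal P}_n$ are simple.
\end{thm}

We also recover their extension to curved polygons.

\begin{thm}\label{Curved}
Let $n\geq 4$. The same conclusion holds for almost every simply connected
geodesic $n$-gon in an open hemisphere, and for almost every one in the
hyperbolic plane.
\end{thm}

Generic simplicity in infinite dimensional families goes back to J.~Albert
\cite{A} and K.~Uhlenbeck \cite{U}. Hillairet and Judge later settled the
Dirichlet problem for triangles by a much longer argument \cite{HJ2}. We have
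nothing to add about triangles.

The proof in \cite{HJ} has three stages. Kato's perturbation theory arranges
the whole spectrum into analytic branches along a path of polygons. Polar
coordinates then carry simplicity from a polygon to almost all of its
neighbors. Finally, an induction that deletes vertices connects each polygon
to a rectangle through polygons.

Two observations replace these stages. First, it is enough to work with the
eigenvalues in increasing order: a minimization argument shows that a
multiplicity occurring on a set of positive measure forces a multiplicity at
every parameter (\S\ref{Families}). Second, a polygon need not be deformed
through polygons. The edge lengths of a triangulation range over a convex set,
and every type of triangulation occurs in any one strictly convex $n$-gon
(\S\ref{ProofMain}).

We take from \cite{HJ} the rectangle as a starting point, the piecewise affine
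changes of variables, and the projective model of \S\ref{ProofCurved}. The
conclusion of Proposition \ref{Propagation} can also be reached by the method
of \cite{HJ}; it is the proof that differs. The discriminant of a cluster of
eigenvalues is a standard tool, used for instance in \cite{FK} and \cite{Cai},
and the minimization is in the spirit of Ekeland's principle \cite{E}. The
convexity of spaces of piecewise flat metrics is also well known (see, for
example, \cite{GMZ}).

\section{Analytic families of metrics}\label{Families}

Let $\Omega$ be a polygon. Fix one of the two boundary conditions, and let $V$
be the complex space $H^1_0(\Omega)$ or $H^1(\Omega)$ accordingly. By a
\emph{metric} we mean a bounded, measurable, uniformly positive definite field
$g$ of real symmetric $2\times2$ matrices on $\Omega$. It defines two forms on
$V$,
\[
 q(u,v)=\int_\Omega g^{-1}\nabla u\cdot\nabla\bar v\,\sqrt{\det g}\,dz,
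 \qquad
 m(u,v)=\int_\Omega u\,\bar v\,\sqrt{\det g}\,dz .
\]
Since $V$ embeds compactly in $L^2(\Omega)$, the eigenvalues of $q$ relative
to $m$ form a sequence $0\leq\lambda_1\leq\lambda_2\leq\cdots\to\infty$, the
\emph{spectrum of $g$}. The min-max principle reads
\begin{equation}\label{MinMax}
 1+\lambda_k=\min_{\dim W=k}\ \max_{0\neq u\in W}\
 \frac{(q+m)(u,u)}{m(u,u)} .
\end{equation}
If $f:\Omega\to P$ is a bi-Lipschitz homeomorphism, then by a change of
variables $P$ has the same spectrum as the pulled back metric $Df^{T}Df$.

A family of metrics $g_x$ is \emph{analytic} if $x\mapsto g_x$ is
real-analytic with values in $L^\infty$. Then so are $g_x^{-1}$ and
$\sqrt{\det g_x}$, and hence the bounded forms $q_x$ and $m_x$ are analytic in
norm.

\begin{prop}\label{Propagation}
Let $U\subset\R^d$ be open and convex, and let $(g_x)_{x\in U}$ be an analytic
family of metrics. If the spectrum of $g_a$ is simple for some $a\in U$, then
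the spectrum of $g_x$ is simple for almost every $x\in U$.
\end{prop}

Put $L_k(x)=\log(1+\lambda_k(x))$. On a compact convex subset of $U$, the
coefficients of $q_x$ and $m_x$ are uniformly positive and have bounded
derivatives in $x$. So the logarithm of the quotient in (\ref{MinMax}) is
Lipschitz in $x$, uniformly in $u$. Hence, on that subset,
\begin{equation}\label{Lipschitz}
 |L_k(x)-L_k(y)|\leq C\,|x-y|,\qquad\text{with $C>0$ independent of $k$.}
\end{equation}
In particular, the set
\[
 Z_k=\{x\in U~|~\lambda_k(x)=\lambda_{k+1}(x)\}
\]
is closed in $U$. Let $S_k$ be the set of points of $U$ all of whose
neighborhoods meet $Z_k$ in positive measure. Then $S_k$ is a closed subset of
$Z_k$, and $Z_k\setminus S_k$ is null, being a countable union of null sets.
We must show that every $S_k$ is empty.

\begin{lem}\label{Local}
Let $x\in S_k$, and let $J=\{j~|~\lambda_j(x)=\lambda_k(x)\}$. Then
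$\bigcup_{j\in J}S_j$ contains a ball centered at $x$.
\end{lem}

\begin{proof}
We first recall why the discriminant
\[
 D(y)=\prod_{i,j\in J,\ i<j}\big(\lambda_i(y)-\lambda_j(y)\big)^2
\]
is analytic on a ball $B$ about $x$. Define $K_y:V\to V$ by
$(q_y+m_y)(K_yu,v)=m_y(u,v)$. This operator is analytic in $y$, compact, and
self-adjoint for the inner product $q_y+m_y$. Its eigenvalues are the numbers
$(1+\lambda_j(y))^{-1}$. Let $\Gamma$ be a small circle about
$(1+\lambda_k(x))^{-1}$. For $y$ near $x$, it separates the eigenvalues with
$j\in J$ from the rest of the spectrum of $K_y$, by (\ref{Lipschitz}). So the
projection
\[
 \Pi_y=\frac{1}{2\pi i}\int_\Gamma(\zeta-K_y)^{-1}\,d\zeta
\]
onto the span of the corresponding eigenfunctions is analytic in $y$.
Applying $\Pi_y$ to a basis of the range of $\Pi_x$ gives, for $y$ near $x$,
an analytic basis of the range of $\Pi_y$. If $Q(y)$ and $M(y)$ are the
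matrices of $q_y$ and $m_y$ in this basis, then $D(y)$ is the discriminant of
the characteristic polynomial of $M(y)^{-1}Q(y)$. Hence $D$ is analytic.

Since $k$ and $k+1$ belong to $J$, the function $D$ vanishes on $Z_k\cap B$,
which has positive measure. A real-analytic function on a ball that vanishes
on a set of positive measure vanishes identically \cite{M}. Thus $D=0$ on $B$,
and so $B\subset\bigcup_{j\in J}Z_j$. The open set
$B\setminus\bigcup_{j\in J}S_j$ is therefore null, and hence empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Propagation}]
Suppose that some $S_k$ contains a point $b$. Let $C$ be the constant in
(\ref{Lipschitz}) for the segment $[a,b]$. Among all pairs $(k,x)$ with
$x\in S_k\cap[a,b]$, choose one that minimizes
\[
 F(k,x)=L_k(x)+2C\,|x-a| .
\]
The minimum exists because each $S_k\cap[a,b]$ is compact and
$F(k,x)\geq L_k(a)$, which tends to infinity with $k$.

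The spectrum of $g_a$ is simple, so $x\neq a$. Take $y\in[a,x)$ close to $x$.
By Lemma \ref{Local}, we have $y\in S_j$ for some $j$ with $L_j(x)=L_k(x)$.
Then (\ref{Lipschitz}) gives
\[
 F(j,y)\leq L_k(x)+C\,|x-y|+2C\,|y-a|=F(k,x)-C\,|x-y| ,
\]
which contradicts minimality.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

Call a polygon \emph{strictly convex} if all of its interior angles are less
than $\pi$.

\begin{lem}\label{Seed}
For each $n\geq4$, some strictly convex $n$-gon has simple spectrum.
\end{lem}

\begin{proof}
The eigenvalues of the rectangle $R=(0,1)\times(0,2^{1/4})$ are
$\pi^2(i^2+j^2/\sqrt2)$, where $i,j\geq1$ (Dirichlet) or $i,j\geq0$ (Neumann).
They are distinct because $\sqrt2$ is irrational. Let $\varphi$ be the
piecewise linear function on $[0,1]$ that interpolates $s(1-s)$ at the
multiples of $1/(n-3)$. It is concave and has exactly $n-4$ corners in
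$(0,1)$. For $|t|<1$, the map
\[
 f_t(z_1,z_2)=\big(z_1,\,(1+t\varphi(z_1))\,z_2\big)
\]
is bi-Lipschitz on $R$, and the metric $Df_t^{T}Df_t$ is polynomial in $t$. By
Proposition \ref{Propagation}, the spectrum of $f_t(R)$ is simple for some
$t\in(0,1)$. This polygon is a strictly convex $n$-gon.
\end{proof}

Let $\Omega$ be the polygon given by Lemma \ref{Seed}, with its vertices
labeled in cyclic order.

Every $P\in{\mathcal P}_n$ can be cut by $n-3$ diagonals into $n-2$ triangles,
and the dual graph of such a triangulation is a tree \cite[\S3.1]{BCKO}. Its
\emph{type} $\tau$ is the list of the triples of labels that span its
triangles. There are finitely many types, so it suffices to treat the polygons
that admit a triangulation of one given type $\tau$. The triples in $\tau$
also triangulate $\Omega$. This follows by induction on $n$, since any two
nonadjacent vertices of a strictly convex polygon span a diagonal that cuts it
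into two strictly convex polygons.

Let $U\subset\R^{2n-3}$ be the set of all assignments $\ell$ of lengths to the
edges of $\tau$ that satisfy the strict triangle inequalities on each
triangle. These inequalities are linear, so $U$ is open and convex. For
$\ell\in U$, let $g_\ell$ be the metric on $\Omega$ that is constant on each
triangle and gives its sides the assigned lengths. Explicitly, if the sides
are the vectors $e_1$, $e_2$, $e_1-e_2$, with assigned lengths $\ell_1$,
$\ell_2$, $\ell_3$, then
\[
 g_\ell(e_1,e_1)=\ell_1^2,\qquad g_\ell(e_2,e_2)=\ell_2^2,\qquad
 g_\ell(e_1,e_2)=\tfrac12\,(\ell_1^2+\ell_2^2-\ell_3^2).
\]
This family is polynomial in $\ell$, and it contains the Euclidean metric of
$\Omega$. By Proposition \ref{Propagation}, the spectrum of $g_\ell$ is simple
for all $\ell$ outside a null set $N\subset U$.

Now let $P$ have a triangulation of type $\tau$, with edge lengths
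$\ell(P)\in U$. The map $\Omega\to P$ that matches the vertices and is affine
on each triangle is a bi-Lipschitz homeomorphism. It pulls the Euclidean
metric back to $g_{\ell(P)}$. So the spectrum of $P$ is simple unless
$\ell(P)\in N$.

The preimage of a null set under a submersion is null. It therefore remains
only to check that $P\mapsto\ell(P)$, as a function of the vertices, is a
submersion at each such $P$. Start from one triangle and attach the others one
at a time along the dual tree. This lists the vertices as $w_1,\ldots,w_n$, so
that the edges are $w_1w_2$ and, for each $i\geq3$, two sides of a triangle
that join $w_i$ to earlier vertices. In this order the Jacobian is block
triangular. The rows of the diagonal block for $w_i$ are the unit vectors
along the edges from the earlier vertices to $w_i$. There is one such vector
for $i=2$, and there are two independent ones for each $i\geq3$. So the rank
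is $2n-3$, and Theorem \ref{Main} is proved. \qed

\begin{remk}
For some $\ell\in U$, the flat disc $(\Omega,g_\ell)$ may overlap itself when
it is laid out in the plane. The argument allows this, which is why it needs
no information about the topology of ${\mathcal P}_n$.
\end{remk}

\section{Proof of Theorem \ref{Curved}}\label{ProofCurved}

Let $\kappa=1$ for the open hemisphere and $\kappa=-1$ for the hyperbolic
plane. Central projection identifies the space with the set
$X=\{z\in\R^2~|~1+\kappa|z|^2>0\}$, carrying the metric
\[
 \gamma(z)=\frac{I}{1+\kappa|z|^2}-\frac{\kappa\,zz^{T}}{(1+\kappa|z|^2)^2}.
\]
Geodesics are straight in this model. Thus the geodesic $n$-gons are the
elements of ${\mathcal P}_n$ whose closures lie in $X$. It suffices to prove
the theorem in a neighborhood of each such polygon $P_0$.

Triangulate $P_0$ by diagonals. For $P$ in a small ball $B\subset\R^{2n}$
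about $P_0$, let $f_P:P_0\to P$ be the resulting piecewise affine
homeomorphism. It depends linearly on the vertices of $P$. Take $B$ and
$\varepsilon>0$ so small that the closure of the dilate $sP$ lies in $X$
whenever $P\in B$ and $|s|<1+\varepsilon$. On this convex set of pairs
$(P,s)$, the formula
\[
 g_{P,s}=Df_P^{T}\,\gamma(sf_P)\,Df_P
\]
defines an analytic family of metrics on $P_0$. Since $\gamma(0)=I$, the
spectrum of $g_{P,0}$ is the Euclidean spectrum of $P$. By Theorem \ref{Main},
it is simple for some $P\in B$. By Proposition \ref{Propagation}, the spectrum
of $g_{P,s}$ is then simple for almost every $(P,s)$.

For $s>0$, the metric $s^2g_{P,s}$ is the pullback of $\gamma$ under
$sf_P:P_0\to sP$, and the constant factor does not affect multiplicities. By
Fubini's theorem, there are thus values of $s$ arbitrarily close to $1$ for
which almost every geodesic polygon in $sB$ has simple spectrum. When $s$ is
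close enough to $1$, the ball $sB$ is a neighborhood of $P_0$. \qed

\end{document}
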